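# The finiteness problem for Riemannian embeddings of metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assouline asked whether isometric embeddability of a metric space in a Riemannian manifold of bounded geometry can be detected on subsets of bounded cardinality. We show that it cannot, even if the target may have any dimension and much lower regularity. We then prove the optimal substitute for surfaces. If all twelve-point subsets of a small finite metric space embed in surfaces of bounded geometry, then the whole space embeds in one, with error O(d³) in each distance d. The cubic error cannot be improved, and the statement fails in every dimension above two. The positive result rests on a Whitney extension theorem for Riemannian metrics, valid in all dimensions.

## 1. Introduction

Let 𝓜ₙ(Λ) be the class of complete connected n-dimensional C² Riemannian manifolds with |sec| ≤ Λ and injectivity radius at least 1/Λ. An *embedding* is a distance-preserving map. A metric space has *property P(n,k)* if each of its subsets with at most k points embeds in some member of 𝓜ₙ(1).

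### Known results

For extension of functions, finiteness principles hold on arbitrary sets, by work of Whitney, Brudnyi–Shvartsman and Fefferman [F]. For Riemannian embeddings, the following was known.

- By Menger and Blumenthal [Bl], n+3 points decide embeddability in a fixed n-dimensional model space of constant curvature.
- Fefferman, Ivanov, Kurylev, Lassas and Narayanan [FIKLN] construct a manifold of bounded geometry from a space whose balls, at a fixed scale, are close to *full* Euclidean balls. The approximation has an additive error, so it gives no information below that resolution.
- Assouline [A] proved an exact twelve-point principle on surfaces with Hölder curvature, for spaces consisting of a geodesic segment and one further point.

Without geometric bounds there is little obstruction for finite spaces; see [EK, LLL].

Assouline asked whether there is a finiteness principle for general metric spaces, with the number of points depending only on the dimension and the regularity class. He doubted it, and suggested that special classes of spaces might admit one.

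### New results

Write e for the Euclidean metric.

**Theorem A (no exact finiteness principle).** Let k ∈ ℕ, and let 𝒰 be a neighbourhood of e in the uniform C^∞ topology on ℝ². There is a compact metric space X, of arbitrarily small diameter, with the following properties.

1. Every subset with at most k points embeds in (ℝ², g) for some g ∈ 𝒰 equal to e outside the unit disc.
2. X embeds in no C² Riemannian manifold of any finite dimension. The same holds for metrics whose first derivatives are only locally log-Lipschitz.
3. For all N and Λ, some finite subset of X embeds in no member of 𝓜_N(Λ).

Taking products with ℝⁿ⁻², this answers the question negatively for every n ≥ 2 and every regularity class from bounded curvature to C^∞. Nevertheless, on surfaces a finiteness principle holds for *all* metric spaces of small diameter, up to the order at which curvature affects distances.

**Theorem B (twelve points).** There are absolute constants c, C > 0 with the following property. Let (X,d) be a finite metric space with diam X ≤ c and property P(2,12). Then there are a smooth metric g with (ℝ², g) ∈ 𝓜₂(C) and a map f: X → ℝ² such that

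$$|d_g(f(x),f(y))-d(x,y)|\le C\,d(x,y)^3\qquad(x,y\in X).\tag{1.1}$$

No density, separation or general position is assumed. The constants do not depend on #X, so infinite spaces are covered by passing to a C^{1,α} limit of the metrics.

**Theorem C (sharpness of Theorem B).**

1. For every k there is c_k > 0 such that the following holds for every Λ and all sufficiently small r. Some finite space of diameter at most 3r has property P(2,k), and every map from it to a member of 𝓜₂(Λ) changes some distance by at least c_k r³.
2. Let n ≥ 3, k ∈ ℕ and Λ, ε > 0. There is c > 0 such that the following holds for every t > 0. Some finite space of diameter at most ε has property P(n,k), and every map from it to a member of 𝓜ₙ(Λ) changes some distance d ∈ (0,t) by at least cd.

So on surfaces the error cannot be made o(d³), and in higher dimensions it cannot even be made o(d).

The last theorem is an analogue of Whitney's extension theorem for jets. For Euclidean motions T(z) = Qz+b and T′(z) = Q′z+b′ of ℝⁿ, put ‖T−T′‖ᵣ = |Q−Q′| + |b−b′|/r. A *κ-connection* on X is a family of motions T_{xy}, with T_{xx} = id, such that

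$$\big||T_{xy}(0)|-d(x,y)\big|\le\kappa\,d(x,y)^3,\tag{1.2}$$

$$\|T_{xy}T_{yz}-T_{xz}\|_r\le\kappa r^2\quad\text{whenever } r\ge\operatorname{diam}\{x,y,z\}.\tag{1.3}$$

**Theorem D (extension).** For all n and κ there are c, C > 0 with the following property. If a finite metric space with diam X ≤ c carries a κ-connection, then there are a smooth metric g with (ℝⁿ, g) ∈ 𝓜ₙ(C) and a map f: X → ℝⁿ satisfying (1.1).

The condition is also necessary. In a small ball of M ∈ 𝓜ₙ(Λ), choose orthonormal frames and let

$$T_{xy}(w)=\log_xy+(\text{parallel transport of }w\text{ from }y\text{ to }x).\tag{1.4}$$

Then (1.3) is the standard estimate for holonomy around a small triangle [BK, §6].

Theorem B does not contain Assouline's theorem, whose conclusion for his special spaces is exact. We also leave open whether (1.1) can be achieved for n ≥ 3 by increasing the dimension of the target.

### Standard facts

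Besides triangle comparison, we use the following.

**(G)** There is εₙ > 0 such that every smooth metric on ℝⁿ with e/2 ≤ g ≤ 2e and |sec| ≤ εₙ has injectivity radius at least 100. This follows from the Cheeger–Gromov–Taylor estimate [CGT] by scaling.

**(H)** Every point of M ∈ 𝓜ₙ(Λ) is the centre of a harmonic chart of radius c(n,Λ) in which e/2 ≤ g ≤ 2e. In this chart ∂g is bounded and log-Lipschitz, with constants depending only on n and Λ [JK, AKKLT].

## 2. Proof of Theorem D

We improve a system of charts one scale at a time, in the spirit of Reifenberg's construction [CC, FIKLN]. Averaging resets the error at each scale, so that it does not accumulate.

Put r_j = 100⁻ʲ diam X. In a chart at scale r, write u = O_m(a) if the derivatives of u of order i ≤ m are O(ar⁻ⁱ). We will fix a constant H = H(n,κ), and afterwards take diam X small. In Step 1, constants that depend on H are written C_H.

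**Step 1: charts.** We construct smooth diffeomorphisms χₓʲ of ℝⁿ, for x ∈ X and j ≥ 0, with two properties.

- **(a)** If d(x,y) ≤ r_j, then on {|χ_yʲ| ≤ r_j} the derivatives of χₓʲ − T_{xy}χ_yʲ of order i ≤ 3, in the chart χ_yʲ, are at most Hr_j^{3−i}.
- **(b)** χₓʲ⁺¹ − χₓʲ = O₃(C_H r_j³) everywhere, in the chart χₓʲ.

Start with χₓ⁰ = T_{xo} for a fixed o ∈ X. Property (a) follows from (1.3).

Suppose the charts are constructed up to level j, and put f_j(x) = (χₓʲ)⁻¹(0). By (b), all charts are (1+C_H r₀²)-bi-Lipschitz, and |f_{i+1}−f_i| ≤ C_H r_i³. By (a),

$$\chi_x^i(f_j(y))=T_{xy}(0)+O(C_Hr_i^3)\qquad\text{if } i\le j,\ d(x,y)\le r_i.\tag{2.1}$$

Put s = r_{j+1}. Taking the largest admissible i gives

$$\big||f_j(x)-f_j(y)|-d(x,y)\big|\le\tfrac1{100}\max\{d(x,y),s\}.\tag{2.2}$$

Drop the index j and let Uₓ = {|χₓ| < 4s}. Choose a maximal s-separated set P ⊂ X. Fix smooth functions b, ζ with values in [0,1], where b = 1 on B(0,6) and is supported in B(0,7), while ζ = 1 on B(0,3) and is supported in B(0,4). Put

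$$\theta_p=\frac{b(\chi_p/s)}{\sum_{q\in P}b(\chi_q/s)}\qquad(p\in P).$$

By (2.2), the denominator is at least 1 on Uₓ. Only O(1) indices p contribute there, and all satisfy d(x,p) ≤ 12s. For these, (a) gives χ_p = T_{px}χₓ + O₃(C_H s³). We may assume C_H s² ≤ 1. Hence χ_p = O₃(s) and θ_p = O₃(1) on Uₓ, with constants independent of H.

Define

$$\xi_x=\sum_p\theta_p\,T_{xp}\chi_p\ \text{ on }U_x,\qquad \chi_x^{j+1}=\chi_x+\zeta(\chi_x/s)(\xi_x-\chi_x).$$

By (a) and (1.3), ξₓ − χₓ = O₃(C_H s³). This proves (b) and shows that χₓʲ⁺¹ is a diffeomorphism.

If d(x,y) ≤ s, both cutoffs equal 1 near {|χ_yʲ⁺¹| ≤ s}. There,

$$\chi_x^{j+1}-T_{xy}\chi_y^{j+1}=\sum_p\theta_p\,(T_{xp}-T_{xy}T_{yp})\chi_p=O_3(s^3).$$

The constant is independent of H, and remains so when we pass to the chart χ_yʲ⁺¹. Choosing H larger than this constant closes the induction.

**Step 2: the metric.** With the objects of level j, put g₋₁ = e and

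$$h_j=\sum_p\theta_p\,\chi_p^*e,\qquad \sigma_j=1-\prod_{p\in P}\big(1-\zeta(\chi_p/s)\big),\qquad g_j=\sigma_jh_j+(1-\sigma_j)g_{j-1}.$$

On Uₓ = Uₓʲ, in the chart χₓʲ, we have h_j = e + O₂(r_j²) and σ_j = O₂(1). Moreover σ_j = 1 on {|χₓʲ| ≤ s}, which contains Uₓʲ⁺¹. So g_{j−1} = h_{j−1} on Uₓʲ when j ≥ 1. Using (b), we get

$$g_j=e+O_2(r_j^2)\quad\text{on }U_x^j,\text{ in the chart }\chi_x^j,\tag{2.3}$$

and the same estimate for g_{j−1}. Outside ⋃ₓUₓʲ we have g_j = g_{j−1}.

Consequently the curvatures of all the g_j are bounded by one constant, and g_j = (1+O(r_j²))g_{j−1} as quadratic forms. Take J with r_J smaller than every nonzero distance in X, and put g = g_J and f = f_J. By (G) and scaling, (ℝⁿ, g) ∈ 𝓜ₙ(C).

**Step 3: distances.** Let r_{i+1} < d(x,y) ≤ r_i. If i ≥ 1, use the chart χₓⁱ⁻¹ on the ball of radius 4r_i. There g = (1+O(r_i²))e by (2.3). By (2.1), f(x) and f(y) have coordinates O(r_i³) and T_{xy}(0)+O(r_i³). A path leaving the ball is too long to be minimizing, so (1.2) gives (1.1). If i = 0, use χₓ⁰ on all of ℝⁿ. ∎

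## 3. Proof of Theorem B

We construct a connection on X. The difficulty is that a nearly collinear part of X can be reflected almost invisibly, and the reflections must be chosen consistently at all places and scales.

A *model* of a set of at most twelve points is an embedding of it in a member of 𝓜₂(1). Its image lies in a small convex disc, which we orient. Write D = d², and let A(x,y,z) be the area of the Euclidean comparison triangle. Constants in this section are absolute.

### 3.1 Thin triangles

We need estimates whose errors are proportional to area. For a triangle xpq in a model, with sides at most R and A = A(x,p,q):

- **(T1)** Each angle differs from its Euclidean comparison angle by O(A). In particular, their sines agree up to a factor 1+O(R²).
- **(T2)** ⟨logₓp, logₓq⟩ = ½(D(x,p)+D(x,q)−D(p,q)) + O(A²).
- **(T3)** The signed area of the triangle and ½ logₓp ∧ logₓq both equal ±(1+O(R²))A, with the same sign.

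For (T1), the angle and its Euclidean comparison angle both lie between the comparison angles in curvature −1 and +1. Those differ by at most the sum of the areas of the two comparison triangles, which is O(A) by L'Huilier's formula. The law of cosines then gives (T2).

For (T3), let γ be the unit-speed side from p to q. In polar coordinates at x, area is swept at the rate (1+O(R²))·½ r sin β, where β is the angle between γ and the radial direction. By (T1) for the triangle xpγ(t), we have r sin β = (1+O(R²)) d(x,p) sin∠xpq. Integration gives (T3).

Call a triple *bent* if its comparison triangle is nondegenerate and has circumradius at most 1. Call Y ⊂ X *bent* if it contains a bent triple, and *straight* otherwise.

For each bent Y, fix an ordered triple Δ_Y = (p₁,p₂,p₃) in Y that maximizes A. Write 𝒜 for this maximum and R = diam Y. Signed areas are additive. So for x ∈ Y, in any model containing Δ_Y and x, (T3) shows that the vectors v_j = logₓp_j satisfy

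$$\tfrac12(v_1\wedge v_2+v_2\wedge v_3+v_3\wedge v_1)=\pm(1+O(R^2))\,\mathcal A,\tag{3.1}$$

where the sign is the orientation of Δ_Y.

### 3.2 Orientations and charts

**Lemma 3.1.** If τ ⊂ Y is an ordered bent triple, then the relative orientation of τ and Δ_Y is the same in all models of τ ∪ Δ_Y.

*Proof.* Write τ = {x,y,z}, with longest side ℓ = d(y,z). Take two models. For u, v ≠ x, let α(u,v) and α′(u,v) ∈ ℝ/2πℤ be the oriented angles at x in the two models.

Call the pair (u,v) *reversed* if the sines of these two angles have opposite signs. By (T1), α′ = −α + O(A(x,u,v)) for reversed pairs, and α′ = α + O(A(x,u,v)) for all other pairs.

By (3.1) there are p, q ∈ Δ_Y with

$$\omega:=|\sin\alpha(p,q)|\ge\mathcal A/(3R^2).$$

Since R is small, ω is much larger than 𝒜. Orient the second model so that (p,q) is not reversed.

If both (p,u) and (q,u) were reversed, subtraction would give 2α(p,q) = O(𝒜), which is impossible. Hence α′(p,u) = α(p,u) + O(𝒜) for all u, and so α′ = α + O(𝒜) for all pairs. By (3.1), Δ_Y therefore has the same orientation in both models. It also follows that every reversed pair has |sin α| = O(𝒜).

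Suppose that (y,z) is reversed, so |sin α(y,z)| ≤ ω/10. After possibly exchanging p and q, we have |sin α(p,y)| ≥ ω/2, and then |sin α(p,z)| ≥ ω/3. Neither of these two pairs is reversed. Since A(x,p,y) and A(x,p,z) are at most Rℓ, subtraction gives α′(y,z) = α(y,z) + O(Rℓ).

As (y,z) is reversed, this forces |sin α(y,z)| = O(Rℓ). But τ is bent, so the sine law and (T1) give |sin α(y,z)| ≥ ℓ/3. This is a contradiction for small R. ∎

Denote this relative orientation by s(τ,Y) ∈ {±1}. If τ, τ′ ⊂ Y are bent, a model of the twelve points τ ∪ τ′ ∪ Δ_Y ∪ Δ_X shows that

s(τ,Y) s(τ,X) = s(τ′,Y) s(τ′,X).

We may therefore reorder each Δ_Y so that

$$s(\tau,Y)=s(\tau,X)\quad\text{for all bent }\tau\subset Y.\tag{3.2}$$

**Lemma 3.2.** For bent Y there are maps Ψ_Y: Y → ℂ with the following properties.

1. Ψ_Y preserves distances up to a factor 1+O(R²), and comparison angles up to an error O(R²).
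2. If Y ⊂ Y′ and R′ = diam Y′, there is a unit complex number λ such that, for all x, y ∈ Y,

$$\Psi_{Y'}(y)-\Psi_{Y'}(x)=\lambda\,(1+O(R'^2))\,(\Psi_Y(y)-\Psi_Y(x)).$$

*Proof.* Let P₁P₂P₃ be a positively oriented comparison triangle for Δ_Y. Define Ψ(x) = Ψ_Y(x) by requiring that |Ψ(x)−P_j|² − D(x,p_j) be independent of j. This is a nonsingular linear system.

Take a model containing Δ_Y, x and y, oriented so that Δ_Y is positive. Identify the tangent plane at x with ℂ. We have A(x,y,p_j)² ≤ 𝒜R d(x,y), so (T2) gives

$$\langle\Psi(y)-\Psi(x),P_j-P_1\rangle=\langle\log_xy,\,v_j-v_1\rangle+O(\mathcal AR\,d(x,y)).$$

Let P and V be the matrices with columns P_j−P₁ and v_j−v₁, for j = 2, 3. Then |P⁻¹| = O(R/𝒜), and VᵀV = PᵀP + O(𝒜²) by (T2). Thus VP⁻¹ is within O(R²) of an orthogonal matrix, and its determinant is positive by (3.1). Therefore

$$\Psi(y)-\Psi(x)=\lambda_x(1+O(R^2))\log_xy,\tag{3.3}$$

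where the unit complex number λₓ depends on the model and on x, but not on y. With (T1), this proves part 1.

For part 2, let μ(x,y) be the ratio of Ψ_{Y′}(y)−Ψ_{Y′}(x) to Ψ_Y(y)−Ψ_Y(x). Fix a bent τ ⊂ Y and take a model of the twelve points τ ∪ Δ_Y ∪ Δ_{Y′} ∪ {x,y,z}. By (3.2), Δ_Y and Δ_{Y′} have the same orientation in it. Hence (3.3) gives μ(x,y) = μ(x,z) + O(R′²). Since μ is symmetric, it is constant up to O(R′²). Its modulus is 1+O(R′²) by part 1. ∎

### 3.3 Straight sets

Say that y is *between* x and z if the comparison angle at y is obtuse. In that case d(x,y) and d(y,z) are smaller than d(x,z).

**Lemma 3.3.** A straight set has a linear order such that, for x < y < z, the comparison angle at y is π − O(d(x,z)). For consecutive points x₀ < … < x_m, with δ = d(x₀,x_m),

$$\sum_i d(x_i,x_{i+1})=\delta+O(\delta^3).$$

*Proof.* By the sine law, each triple has one angle within O(diameter) of π and two within O(diameter) of 0. Four-point models show that, at each point y, "making an acute angle at y" is an equivalence relation on the other points.

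Let a, b realize the diameter. If a were between two points, it would be between b and one of them, contradicting the maximality of d(a,b). So, of any two other points, one is between a and the other. Order the set by distance from a.

If a < x < y < z, the angle at y is acute for the pair a, x and obtuse for the pair a, z. Hence it is obtuse for x, z. Finally,

d(x₀,x_{i+1}) ≥ d(x₀,x_i) + (1−O(δ²)) d(x_i,x_{i+1}).

Summing, and using the triangle inequality for the reverse bound, gives the last assertion. ∎

If X itself is straight, Lemma 3.3 maps it to a line with cubic error. From now on X is bent.

### 3.4 The connection

Balls in X are closed. Let ρ(x) be the least radius for which B(x,ρ(x)) is bent. The function ρ is 1-Lipschitz. For each x fix a nearest neighbour x⁺.

For bent Y containing x and x⁺, let Fₓ^Y(w) = Ψ_Y(x) + uw, where u is the unit vector along Ψ_Y(x⁺) − Ψ_Y(x). Put T_{xy}^Y = (Fₓ^Y)⁻¹F_y^Y. These motions satisfy T_{xy}^Y T_{yz}^Y = T_{xz}^Y. By Lemma 3.2,

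$$\|T_{xy}^Y-T_{xy}^{Y'}\|_R=O(R^2)\qquad\text{if }Y\subset Y',\ \operatorname{diam}Y'\le R.\tag{3.4}$$

Call x, y *close* if d(x,y) ≤ min{ρ(x),ρ(y)}/100. If they are not close, then Y = B(x,101 d(x,y)) is bent, and we set T_{xy} = T_{xy}^Y. Lemma 3.2 gives (1.2) for such pairs. For close pairs we will develop polygons.

**Local polygons.** Fix z ∈ X. Order the straight ball S_z = B(z,ρ(z)/2) and regard it as a polygonal path. Let t_i be the arclength parameter of the midpoint of its i-th edge. Let φ_i be the direction of that edge under Ψ_{B(z,ρ(z))}.

Compare two edges with the chord joining their outer endpoints. Lemmas 3.2 and 3.3 give

|φ_i−φ_j| ≤ C|t_i−t_j| + Cρ(z)².

All the φ_i lie in a short arc, so we may regard them as real numbers. Put

Θ_i = min_j (φ_j + C|t_i−t_j|).

These numbers are C-Lipschitz in t_i and lie within Cρ(z)² of φ_i. Let Φ_z: S_z → ℂ be a polygon with the given edge lengths and with edge directions Θ_i. Each of its turning angles is at most C times the sum of the two adjacent edge lengths.

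**Definition for close pairs.** Choose a maximal set Z ⊂ X with d(z,z′) ≥ (ρ(z)+ρ(z′))/200 for distinct z, z′ ∈ Z, and enumerate it. Let z(x) be the first z ∈ Z with d(x,z) ≤ ρ(z)/50. Such a point exists by maximality.

Suppose that no point is between x and y, and that 0 < d(x,y) ≤ ρ(x)/10. Then y and x⁺ are neighbours of x in the ordered set S_{z(x)}. Let uₓ(y) be the unit complex number in the direction of

$$\frac{\Phi_{z(x)}(y)-\Phi_{z(x)}(x)}{\Phi_{z(x)}(x^+)-\Phi_{z(x)}(x)}.$$

When u_y(x) is also defined, let E_{xy} be the orientation-preserving motion that sends 0 to d(x,y)uₓ(y) and whose linear part sends u_y(x) to −uₓ(y). Then E_{yx} = E_{xy}⁻¹.

For a close pair x ≠ y, all points between x and y lie in Sₓ. List them in order, as x = x₀, x₁, …, x_m = y, and define

$$T_{xy}=E_{x_0x_1}E_{x_1x_2}\cdots E_{x_{m-1}x_m}.$$

The partial products, applied to 0, trace a polygon with edge lengths d(x_i,x_{i+1}). Its turning angle at the i-th vertex is that of Φ_{z(x_i)} at x_i. The total absolute turning is thus O(d(x,y)). With Lemma 3.3, this proves (1.2).

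**Comparison with the charts.** For a close pair, put ρ = ρ(x) and Y = B(x,3ρ). We claim that

$$\|T_{xy}-T_{xy}^Y\|_\rho=O(\rho^2).\tag{3.5}$$

The points z = z(x_i) lie within ρ/10 of x, and distinct ones are ρ/200-separated. By Lemma 3.3 there are O(1) of them. For each such z, the indices i with d(x_i,z) ≤ ρ(z)/50 form an interval, because distance from z is monotone on each side of z. So the chain splits into O(1) runs on which z(x_i) is constant.

Along one run, the turning angles telescope to the difference of two edge directions of Φ_z. Since B(z,ρ(z)) ⊂ Y, this is within O(ρ²) of the corresponding difference for Ψ_Y. The same comparison applies to uₓ(x₁) and u_y(x_{m−1}).

Thus the linear parts of T_{xy} and T_{xy}^Y differ by O(ρ²). Moreover, each edge vector of our polygon equals the corresponding edge vector of (Fₓ^Y)⁻¹Ψ_Y up to a factor 1+O(ρ²). Summing the edges proves (3.5).

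**Verification of (1.3).** Let r = diam{x,y,z}. If all three pairs are close, the points lie in the ordered set Sₓ, and T_{xy}T_{yz} = T_{xz} exactly.

Otherwise ρ ≤ 102r at all three points. Put Y = B(x,400r). By (3.4) and (3.5), each of T_{xy}, T_{yz}, T_{xz} is within O(r²), in the norm ‖·‖ᵣ, of the corresponding T^Y. The latter compose exactly, so (1.3) follows.

Theorem D now gives Theorem B. ∎

## 4. Proof of Theorem A

We hide small Finsler perturbations inside holes. Finitely many geodesics cannot distinguish them from Riemannian perturbations, but the full family of geodesics can. The flexibility of Finsler boundary distances, compared with Riemannian ones, is discussed by Burago and Ivanov [BI].

Fix a nonzero smooth function β ≥ 0 supported in {|x| < 1/2}. Write θ for the direction of a vector v, and put

$$F_\eta(x,v)=|v|\,(1+\eta\,\beta(x)\cos4\theta).$$

For small η this is a reversible Finsler metric.

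For any Finsler or Riemannian metric sufficiently C^∞-close to e, the exponential maps are C¹-close to the Euclidean ones on bounded sets. So geodesics of length at most 100 are uniquely minimizing. In that range the distance is smooth off the diagonal and depends smoothly on parameters. By first variation, the distance d_η of F_η satisfies

$$d_\eta(x,y)=|x-y|+\eta\cos4\theta\int_{[x,y]}\beta+O(\eta^2)\qquad(1\le|x|,|y|\le10),\tag{4.1}$$

where θ is the direction of y−x.

### 4.1 Matching finitely many geodesics

**Lemma 4.1.** For each K there are η_K > 0 and constants C_{K,m} with the following property. Given 0 < η < η_K and K points of the unit circle, there is a smooth function u, compactly supported in the open unit disc, such that:

- ‖u‖_{C^m} ≤ C_{K,m} η for all m;
- the geodesics of F_η and of (1+u)²e joining any two distinct given points have the same length and the same initial and final velocities.

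*Proof.* Let d^u be the distance of (1+u)²e. By first variation, it suffices to make d^u and d_η, restricted to S¹×S¹, agree to first order at the given pairs. By compactness of (S¹)^K, it suffices to treat configurations s near a fixed configuration s⁰, in which points may coincide.

Let a₁, …, a_J be the distinct points of s⁰, and choose small disjoint arcs I_i around them. List the points of s in I_i, each taken twice, as tⁱ₁, …, tⁱ_{m_i}. For a function Φ that is smooth off the diagonal, let 𝒟_sΦ be the vector of tensor-product divided differences

$$\Phi[t^i_1,\dots,t^i_a;\ t^j_1,\dots,t^j_b],\qquad i<j,\quad a\le m_i,\quad b\le m_j.$$

These functionals depend continuously on s, even when nodes collide. At s⁰ they are Taylor coefficients at the points (a_i,a_j). By Hermite interpolation, 𝒟_sΦ = 0 implies that Φ vanishes to first order at every pair of given points lying in different arcs.

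Choose disjoint small closed discs O_{ij} in the open unit disc, with O_{ij} centred on the chord a_ia_j and missing the other such chords. The derivative of u ↦ d^u at u = 0 is integration of u over chords.

Functions supported in O_{ij} produce arbitrary finite jets of this integral at (a_i,a_j). To see this, use coordinates (t,y) in which the chord lies on y = 0, and write nearby lines as y = a+bt. Apart from the nonvanishing factor √(1+b²), the integral is ∫u(t,a+bt) dt. Its derivative ∂_a^p ∂_b^q at a = b = 0 is

$$\int t^q\,\partial_y^{p+q}u(t,0)\,dt,$$

and these functionals of u are linearly independent.

So there is a finite-dimensional space of functions supported in ⋃O_{ij} on which u ↦ 𝒟_{s⁰}d^u has invertible derivative at 0. The inverse function theorem with parameter s solves

𝒟_s(d^u − d₀) = 𝒟_s(d_η − d₀)

with u = O(η) in this space, uniformly for s near s⁰. All norms on the space are equivalent, which gives the bounds on u.

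Finally, if the arcs are small, chords with both ends in one arc miss the supports of u and β. Those chords are geodesics of both metrics. ∎

### 4.2 The space X

For small δ > 0 and j ≥ 1, put

c_j = (4⁻ʲδ, 0),  r_j = 4⁻ʲδ/100,  η_j = exp(−1/r_j).

The discs B(c_j,10r_j) are disjoint. Let F be Euclidean outside the *holes* B(c_j,r_j), and equal to a rescaled copy of F_{η_j} in the j-th hole. For every m, η_j r_j⁻ᵐ tends to 0 as j → ∞, and also uniformly in j as δ → 0. Hence F is smooth, and it is as C^∞-close to e as we wish.

Let X be the closed disc {|x| ≤ δ} with the open holes removed, equipped with the distance of F. It is compact and contains 0.

**Proof of part 1.** Take k points of X and the geodesics joining them. By uniqueness, each geodesic crosses each hole at most once. In every hole, apply Lemma 4.1 with K = k² to the entry and exit points, and replace F by the resulting Riemannian metric. For small δ this gives a smooth metric g ∈ 𝒰.

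Replace each crossing by the corresponding g-geodesic. The new curves have the same endpoints and lengths as the old ones. They are g-geodesics away from 0. Their velocities are also continuous at 0, because the changes in the j-th hole are O(η_j). So they are g-geodesics, and being short, they are minimizing. ∎

### 4.3 A transport estimate

Write v = (cos θ, sin θ) and L = v·∇ₓ. For w(x,θ) = Σ w_l(x)e^{ilθ}, let Π_m w be the part with |l| ≥ m. Let ‖·‖ be the norm of L²(ℝ²; H^{3/4}(S¹)), and let ‖·‖₂ be the L² norm in (x,θ). The next lemma uses the Guillemin–Kazhdan splitting of L, as in tensor tomography [GK, PSU].

**Lemma 4.2.** Suppose w is supported in {|x| ≤ 3}, and ‖w‖ and ‖Lw‖ are finite. Then for m = 1, 2,

$$\|\Pi_mw\|+\|L\Pi_mw\|_2\le C\,\|\Pi_{m+1}Lw\|.$$

*Proof.* Mollifying, we may assume that w is smooth in x. We treat the positive modes; the negative modes are symmetric.

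We have $L=e^{i\theta}\partial+e^{-i\theta}\bar\partial$, so q = Lw satisfies $q_{l+1}=\partial w_l+\bar\partial w_{l+2}$. Put $a_l=\|\partial w_l\|_2=\|\bar\partial w_l\|_2$. Then a_l ≤ a_{l+2} + ‖q_{l+1}‖₂ and a_l → 0. Hence a_l ≤ Σ_{j>l}‖q_j‖₂, and Hardy's inequality gives

$$\sum_{l\ge m}l^{-1/2}a_l^2\le C\sum_{l>m}l^{3/2}\|q_l\|_2^2.\tag{4.2}$$

Let s ∈ {0, 3/4}. Put μ_l = lˢ for l ≥ m and μ_l = 0 otherwise, and let w^♯ = Σ μ_l w_l e^{ilθ}. Then

$$(Lw^\sharp)_{l+1}=\mu_l\,q_{l+1}+(\mu_{l+2}-\mu_l)\,\bar\partial w_{l+2}.$$

The last coefficient vanishes unless l+2 ≥ m, and then it is O((l+2)^{−1/4}). By (4.2), ‖Lw^♯‖₂ ≤ C‖Π_{m+1}q‖. Poincaré's inequality along lines gives ‖w^♯‖₂ ≤ C‖Lw^♯‖₂. The two choices of s give the two terms in the lemma. ∎

### 4.4 Proof of parts 2 and 3

Suppose that ι embeds a neighbourhood of 0 in X into an N-dimensional manifold (M,g), where ∂g is locally log-Lipschitz. We derive a contradiction at the j-th hole, for large j. Put r = r_j and η = exp(−1/r). Constants below may depend on M, but not on j.

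**Step 1: rescaling.** Fix a chart at ι(0). Translate and rescale both spaces by 1/r, so that the hole becomes the unit disc. Then ι embeds ({1 ≤ |x| ≤ 9}, d_η), and all curves below stay in a fixed ball of ℝᴺ. With t = |z−z′|, the rescaled Christoffel symbols satisfy

$$|\Gamma|\le Cr,\qquad|\Gamma(z)-\Gamma(z')|\le Cr^{3/2}\,t\log(C/t).\tag{4.3}$$

Considering t ≥ η²⁰ and t < η²⁰ separately, we get

$$|\Gamma(z)-\Gamma(z')|\le Cr^{1/2}\,t+C\eta\,t^{0.9}.\tag{4.4}$$

Shortest paths of a C¹ metric solve the geodesic equation. By (4.3) and Osgood's lemma, solutions are unique. Over time 10 they depend on their initial data with Hölder exponent exp(−Cr^{3/2}) ≥ 0.99, with a uniform constant.

In the open annulus, ι maps straight segments to unit-speed geodesics. Its second derivatives along all lines are therefore bounded. So ι is uniformly C^{1,1}, and dι is isometric.

**Step 2: a family of geodesics.** For |x| ≤ 4, put t = x·v+5 and x₀ = x−tv. The point x₀ depends only on the oriented line through (x,v). Define two maps.

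- Y(x,θ) is the position at time t of the F_η-geodesic with initial data (x₀,v).
- Z(x,θ) is the position at time t of the g-geodesic with initial data (ι(x₀), dι(x₀)v).

Then Y = x + O(η) in C², and U = LZ satisfies

$$LU=-\Gamma(Z)(U,U).$$

Both Z and U are uniformly C^{0.99}.

Whenever Y lies outside the hole, Z = ι(Y). Indeed, take the images under ι of the two outer pieces of the Finsler geodesic, and join them by a shortest path. Since ι preserves distances, the resulting curve is minimizing. It is therefore the g-geodesic with the stated initial data.

It follows that

$$Z-\iota(x)=O(\eta),\qquad U-d\iota(x)v=O(\eta)\qquad(2\le|x|\le4),\tag{4.5}$$

in the Lipschitz norm in θ.

**Step 3: the geodesics nearly lie on a surface.** Let χ(x) be a cutoff with values in [0,1], equal to 1 for |x| ≤ 2 and supported in {|x| < 3}. Apply Lemma 4.2 to χZ and χU. The functions (Lχ)ι and (Lχ)dι(v) have degrees at most 1 and 2 in θ. So (4.5) controls the terms containing Lχ, and we obtain

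$$\|\chi\Pi_1Z\|+\|L(\chi\Pi_1Z)\|_2\le C\|\chi\Pi_2U\|+C\eta,\qquad \|\chi\Pi_2U\|\le C\|\chi\Pi_3LU\|+C\eta.\tag{4.6}$$

Let Z₀ be the mean of Z in θ, and let U′ = U − Π₂U. The function Γ(Z₀)(U′,U′) has degree at most 2, so Π₃ annihilates it. The space H^{3/4}(S¹) is an algebra, and U is bounded in it. Hence, for each x,

$$\|\Pi_3LU\|_{H^{3/4}}\le C\|\Gamma(Z)-\Gamma(Z_0)\|_{H^{3/4}}+Cr\|\Pi_2U\|_{H^{3/4}}.$$

The squared H^{3/4} seminorm of a function w is equivalent to ∬|w(θ)−w(θ′)|² |θ−θ′|^{−5/2} dθ dθ′. Since 0.9·0.99 > 3/4, estimate (4.4) gives

$$\|\Gamma(Z)-\Gamma(Z_0)\|_{H^{3/4}}\le Cr^{1/2}\|\Pi_1Z\|_{H^{3/4}}+C\eta.$$

For small r, the terms with factors r and r^{1/2} can be absorbed. So both left-hand sides in (4.6) are O(η).

Define

σ = χZ₀ + (1−χ)ι,  W = Z − σ = χΠ₁Z + (1−χ)(Z−ι).

The map σ depends only on x. The function W is bounded, and on {|x| ≤ 4}×S¹,

$$\|W\|_2+\|LW\|_2\le C\eta.\tag{4.7}$$

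In particular σ ∈ H¹.

**Step 4: a moment identity.** We have Lσ = U − LW and g_Z(U,U) = 1. Taylor expansion and the geodesic equation give, almost everywhere,

$$g_\sigma(L\sigma,L\sigma)=1-2L\big(g_Z(U,W)\big)+O\big(|LW|^2+|W|^{1.9}\big).$$

The left side is a quadratic form in v, so it is orthogonal to cos 4θ. By (4.7),

$$\int_{S^1}\int_{|x|\le4}L\big(g_Z(U,W)\big)\cos4\theta\,dx\,d\theta=O(\eta^{1.9}).\tag{4.8}$$

We now compute this integral along the chords [x₋,x₊] of the circle |x| = 4. At their endpoints,

g_Z(U,W) = v·(Y−x) + O(η²).

If the chord misses the unit disc, then Y = x along it. Otherwise its length λ is bounded below, and λ = d_η(Y₋,Y₊), where Y_± = Y(x_±,θ). Expanding by (4.1),

$$\lambda=\lambda+\big[v\cdot(Y-x)\big]_{x_-}^{x_+}+\eta\cos4\theta\int_{[x_-,x_+]}\beta+O(\eta^2).$$

So the integral in (4.8) equals −πη∫_{ℝ²}β + O(η²). This contradicts (4.8) for large j, and proves part 2.

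For part 3, suppose that every finite subset of X embeds in a member of 𝓜_N(Λ). Take increasing finite subsets that contain 0 and have dense union. Use the charts (H) at the images of 0. By Arzelà–Ascoli, a subsequence of the metrics converges in C¹ to a metric with log-Lipschitz first derivatives. After a diagonal argument, the embeddings converge to an embedding of a neighbourhood of 0 in X. We have just shown that this is impossible. ∎

## 5. Proof of Theorem C

### 5.1 The cubic error is optimal

Give the unit circle the metric r·d_η, with η = ar². If a = a(k) is small, Lemma 4.1 and (G) show that this space has property P(2,k). Let X be a finite δr/10-net in it, where δ is a small absolute multiple of η, to be chosen.

Suppose that f: X → M ∈ 𝓜₂(Λ) changes all distances by less than δr. Extend f measurably to the circle by choosing nearest points, and rescale by 1/r. The additive error is now at most 2δ.

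By (H) and a quadratic change of coordinates, the rescaled metric is e+h on a large fixed ball, with ‖h‖_{C¹} ≤ C_Λ r^{3/2}. Trilateration from three fixed points of the circle shows that, after a Euclidean motion, f(x) = x + ξ(x) with |ξ| ≤ C_Λ r^{3/2}. For a chord [x,y] with unit direction v, first variation gives

$$d_M(f(x),f(y))-|x-y|=(\xi(y)-\xi(x))\cdot v+\frac12\int_{[x,y]}h(v,v)+O\!\left(\frac{C_\Lambda r^3}{|x-y|}\right).$$

Integrate over all chords with direction v. The error term is integrable. The first two terms on the right become

$$\int_{|x|=1}(\xi(x)\cdot v)(x\cdot v)\,ds+\frac12\int_{|x|<1}h(v,v)\,dx.$$

This is a quadratic form in v. Integrating against cos 4θ and using (4.1), we obtain

$$\pi\eta\int\beta\le C\delta+C\eta^2+C_\Lambda r^3.$$

This is false if δ/η is a small enough absolute constant and r is small. So some distance changes by at least δr = c_k r³. ∎

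### 5.2 Failure for n ≥ 3

The example is a finely corrugated loop that reverses orientation. We may assume k ≥ 3.

**Construction.** Let S denote reflection in the last coordinate. Define w_j ∈ ℝⁿ⁻¹, for j ∈ ℤ, as follows: w₀ = w₁ = 0, the vectors w₂, …, w_n are the standard basis, and w_{j+n+1} = Sw_j.

Fix R small in terms of Λ and ε, and then σ > 0 small in terms of R and k. Let N be a large odd multiple of n+1, and put r = R/N. Define points of ℂ×ℝⁿ⁻² by

$$Q_j=\Big((R+\sigma r\,w_j^1)\,e^{2\pi\sqrt{-1}\,j/N},\ \sigma r\,w_j^2,\dots,\sigma r\,w_j^{n-1}\Big).$$

Then Q_{j+N} = SQ_j. On X = ℤ/Nℤ put d(i,j) = |Q_i−Q_j|, using representatives with |i−j| ≤ N/2. For antipodal pairs, fix either choice.

**Property P(n,k).** This will also show that d is a metric. Any k residues have representatives in an interval of length at most N−N/k. The corresponding points Q_j have the correct distances, except possibly for pairs with |i−j| ≥ N/2. Such a pair has circular distance at least N/k, and its squared distance is wrong by O(σ²r²). So its distance needs a correction of size O_k(σ²r²/R).

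We claim that the segment joining such a pair contains a subsegment of length c_kR whose distance from all the other segments is at least c_k r. Since σ is small, it suffices to check this for the chords of the regular N-gon of radius R.

Consider another chord that passes within r of the middle third of ours. It has length at least c_kR. Its line is therefore at distance at least c_k r from all the other vertices, including at least one endpoint of our chord. Signed distance to this line is affine along our chord. So the points of our chord within γc_k r of the line form an interval of relative length O(γ). Taking γ small compared with k⁻², and decreasing c_k, proves the claim.

Around these subsegments choose disjoint tubes, of radius comparable to c_k r, that miss all the other segments. In each tube use a metric (1+aψ)²e, where ψ is a bump function invariant under rotations about the axis. Choose a = O_k(σ²r²/R²) to give the required length correction.

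By symmetry all the segments remain geodesics. The curvature is O_k(σ²/R²). For small σ, (G) shows that the metric belongs to 𝓜ₙ(1) and that the segments are minimizing. This proves P(n,k).

**The obstruction.** Rescale any n+2 consecutive points Q_j by 1/r. As N → ∞, they approach, up to rigid motions, one of the finitely many configurations formed by the points (2πj, σw_j).

Any n+1 consecutive points of such a configuration are affinely independent. Indeed, two of the w_j vanish, and the others form a basis. Hence there is c > 0, independent of N, with the following property. A map of n+2 consecutive points into ℝⁿ that changes distances by factors in [1−2c, 1+2c] keeps both consecutive simplices nondegenerate and preserves their relative orientation.

Suppose that f: X → M ∈ 𝓜ₙ(Λ) has relative error less than c on all pairs at circular distance at most n+1. Then f(X) lies in a ball of radius O(R) < 1/Λ, which we orient.

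Let o_j be the orientation of f(j), …, f(j+n) in normal coordinates at f(j). Let o_j⁰ be the orientation of Q_j, …, Q_{j+n}. At scale r, normal coordinates distort distances by a factor 1+O(Λr²). Moving their centre continuously from f(j+1) to f(j), we find for large N that

$$o_j\,o_{j+1}=o_j^0\,o_{j+1}^0.$$

So o_j o_j⁰ is independent of j. But o_N = o₀, while o_N⁰ = −o₀⁰. This is a contradiction.

Therefore some pair at distance O(R/N) has relative error at least c. Taking N large completes the proof. ∎
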